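# The normal closure of a homological genus 0 bounding pair map in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Chen proved that for $g\ge 6$ the homological genus 0 bounding pair map $B_0$ normally generates the kernel of the Casson–Morita homomorphism $d$ on the Chillingworth subgroup. We determine its normal closure in every genus in which $B_0$ exists. It is $\ker d$ for $g\ge4$. For $g=3$ it is the subgroup of index $2^{29}$ in $\ker d$ cut out by the Birman–Craggs homomorphisms. For $g\ge 4$ we also write a genus 1 separating twist as a product of nine conjugates of $B_0$, and we compute the normal closures of a class of fake bounding pair maps that realizes every homological genus.

## 1. Introduction

Let $S$ be a compact oriented surface of genus $g\ge3$ with one boundary component. Let $\mathcal M$ be its mapping class group, $\mathcal I$ its Torelli group, and $H=H_1(S;\mathbb Z)$. Let $e:\mathcal I\to 2H$ be the Chillingworth homomorphism and $d:\mathcal I\to\mathbb Z$ the Casson–Morita map. For $n\ge0$ put
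$$\mathrm{Ch}[2n]=e^{-1}(2nH),\qquad W_n=\{\phi\in \mathrm{Ch}[2n]: d(\phi)\in4n\mathbb Z\}.$$
Thus $\mathrm{Ch}=\mathrm{Ch}[0]$ is the Chillingworth subgroup. We write $\ker d$ for $W_0$.

If $b,c$ are homologous nonseparating curves, then $e(T_bT_c^{-1})=\pm2n[b]$ for some $n\ge0$, called the *homological genus* of the pair. Kosuge's element $B_0=T_bT_c^{-1}$ comes from a pair of homological genus 0 meeting twice. We recall it in §2, together with Chen and Chen's element $H_0\in \mathrm{Ch}$. Both exist exactly when $g\ge3$.

### Previous results

* Johnson [J1] proved that a genus 1 bounding pair map normally generates $\mathcal I$.
* Chen, Chen and Lanier [CCL] proved that for $1\le n\le g-2$ a genus $n$ bounding pair map has normal closure $[\mathrm{Ch}[2n],\mathcal M]=W_n$.
* Kosuge [K] proved that $\ker d$ is normally generated by $B_0$, a genus 1 separating twist, and $[\mathcal K,\mathcal M]$, where $\mathcal K$ is the Johnson kernel.
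* Chen and Chen [CC] proved that for $g\ge6$,
$$\langle\langle B_0\rangle\rangle=[\mathrm{Ch},\mathcal M]=\ker d,\qquad \langle\langle H_0\rangle\rangle=\mathrm{Ch}.$$
They asked what happens for $g<6$. They also asked for an explicit expression of a genus 1 separating twist as a product of conjugates of $B_0$.

In related recent work, Yang [Y] computed the abelianization of $\mathrm{Ch}[2n]$ for $n\ge1$ and $g\ge5$. Brendle, Margalit and Putman [BMP] generated the kernel of the Birman–Craggs–Johnson homomorphism by four families of elements, one of which is the squares of bounding pair maps.

### New results

**Theorem A.**

1. *For $g\ge3$, $[\mathrm{Ch},\mathcal M]=\ker d$. Hence $H_1(\mathrm{Ch};\mathbb Z)_{\mathcal M}\cong\mathbb Z$.*
2. *For $g\ge4$, $\langle\langle B_0\rangle\rangle=\ker d$ and $\langle\langle H_0\rangle\rangle=\mathrm{Ch}$. A genus 1 separating twist is a product of nine conjugates of $B_0$, given by (4) and (6) below.*

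The bound $g\ge4$ is sharp, and the remaining case has an exact answer. Let $\Sigma$ be the closed surface obtained by capping $S$, and let $\sigma$ be the Birman–Craggs–Johnson homomorphism on the Torelli group of $\Sigma$.

**Theorem B.** *Let $g=3$.*

1. *In $\mathrm{Mod}(\Sigma)$, the image of $B_0$ has normal closure $\ker\sigma$. So does the square of a bounding pair map.*
2. *Let $\mathcal C\le\mathcal M$ be the preimage of $\ker\sigma$. Then $\langle\langle B_0\rangle\rangle=\mathcal C\cap\ker d$ and $\langle\langle H_0\rangle\rangle=\mathcal C\cap \mathrm{Ch}$. Moreover,*
$$\ker d/\langle\langle B_0\rangle\rangle\cong \mathrm{Ch}/\langle\langle H_0\rangle\rangle\cong(\mathbb Z/2)^{29}.$$

In particular, on the closed genus 3 surface one of the four families of [BMP] suffices.

A *handle* is an embedded one-holed torus. Call a pair of curves $(b,c)$ *ample* if, for some transverse representatives, there are two disjoint handles in $S\setminus(b\cup c)$ joined by an arc that crosses one of the curves exactly once and misses the other. There is no restriction on the intersection number of $b$ and $c$.

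**Theorem C.**

1. *For $g\ge3$ and every $n\ge0$, $[\mathrm{Ch}[2n],\mathcal M]=W_n$.*
2. *Let $g\ge4$, and let $(b,c)$ be an ample pair of homologous nonseparating curves of homological genus $n$. Then $\langle\langle T_bT_c^{-1}\rangle\rangle=W_n$. Every $n\ge0$ occurs.*
3. *Let $g\ge4$ and $f\in\mathcal I$, and suppose that $(c,f(c))$ is ample for some nonseparating curve $c$. Write $e(f)=2nw$ with $w$ primitive and $n\ge0$. Then*
$$\langle\langle f\rangle\rangle=\{\phi\in \mathrm{Ch}[2n]: d(\phi)\in 4n\mathbb Z+d(f)\mathbb Z\}.$$

Bounding pairs of genus at most $g-2$ are ample, and so is the pair defining $B_0$ when $g\ge4$. So for $g\geq 4$, Theorem C contains the normal closure theorems of both [CCL] and [CC], and it removes the restriction $n\le g-2$. Some hypothesis on the pair is needed, because a bounding pair map of genus $g-1$ becomes trivial in $\mathrm{Mod}(\Sigma)$. Part 3 is in the spirit of the well-suited curve criterion of Lanier and Margalit [LM].

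**Corollary D.** *For $g\ge4$, the normal closure of the image of $B_0$ in $\mathrm{Mod}(\Sigma)$ has preimage $W_{g-1}$. Its index in the Torelli group of $\Sigma$ is $(g-1)^{2g+1}/\gcd(2,g-1)$.*

The main new ingredient is the relation in Proposition 3.1. The proofs do not use the main theorems of [CC], [CCL] or [BMP].

## 2. Background

Write $[x,y]=xyx^{-1}y^{-1}$. For a handle $h$, let $t_h=T_{\partial h}$. The genus of a separating curve or bounding pair is that of the side not containing $\partial S$. For a symplectic basis $u_i,v_i$ of $H$, put $\omega_i=u_i\wedge v_i$.

We use standard material from [FM]: change of coordinates, the lantern relation, the Humphries generators, point and disk pushing, and the Dehn–Nielsen–Baer theorem. We also use the following results.

**(F1)** [J1, J2, J5] The group $\mathcal I$ is generated by genus 1 bounding pair maps. The Johnson homomorphism $\tau:\mathcal I\to\wedge^3H$ is surjective and equivariant. Its kernel $\mathcal K$ is generated by separating twists of genus 1 and 2. For a bounding pair of genus $k$, in an adapted basis, $\tau(T_aT_b^{-1})=(\omega_1+\dots+\omega_k)\wedge[a]$. Finally $e=2C\tau$, where
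$$C(x\wedge y\wedge z)=(x\cdot y)z+(y\cdot z)x+(z\cdot x)y.$$

**(F2)** [J4] Homologous nonseparating curves lie in the same $\mathcal I$-orbit.

**(F3)** [M, Proposition 5.1 and Theorem 5.3] A separating twist of genus $k$ has $d=4k(k-1)$. There is a map $\kappa:\mathcal M\to H$ such that for $\phi,\psi\in\mathcal I$ and $f\in\mathcal M$,
$$d(\phi\psi)=d(\phi)+d(\psi)+e(\phi)\cdot e(\psi),\qquad d(f\phi f^{-1})=d(\phi)+2\kappa(f)\cdot e(\phi).$$
So $d$ mod $4n$ is an $\mathcal M$-invariant homomorphism on $\mathrm{Ch}[2n]$, and $[\mathrm{Ch}[2n],\mathcal M]\le W_n$.

**(F4)** [J3, J5] The homomorphism $\sigma$ takes values in the $\mathbb Z/2$-valued functions on the set of quadratic forms $q$ of Arf invariant zero. If a bounding pair $(a,b)$ bounds a genus 1 subsurface containing a handle with symplectic basis $u,v$, then
$$\sigma(T_aT_b^{-1})(q)=q(u)q(v)(q(a)+1).$$
The kernel of $\sigma$ is generated by the squares of all elements of the Torelli group of $\Sigma$. For $g=3$ it has index $2^{35}$.

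**(F5)** [P, Theorem 1.9] Consider the graph whose vertices are the curves in $\Sigma$ representing a fixed primitive homology class, with edges given by disjointness. For $g\ge 3$ it is connected.

Let $\Pi\cong\pi_1(UT\Sigma)$ be the kernel of $\mathcal M\to\mathrm{Mod}(\Sigma)$. It is generated by $T_{\partial S}$ and bounding pair maps of genus $g-1$. On $\Pi$, the map $e$ is $\pm(2g-2)$ times the homology class of the underlying loop.

### The elements $B_0$ and $H_0$

A *lantern* is an embedded four-holed sphere. If curves $x,y$ in a lantern have intersection number 2, there is a curve $z$ meeting each twice such that $T_xT_yT_z$ is the product of the four boundary twists. The curves $x,y,z$ induce the three partitions of the boundary components into pairs.

Let $(a,a')$ be a bounding pair of genus 2, bounding $R$. Let $h_1,h_2\subset R$ be disjoint handles, so that their complement $L$ in $R$ is a lantern. A *$B_0$-pair* is a pair of curves $b,c\subset L$ meeting twice, such that

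* $b$ separates $\{a,\partial h_1\}$ from $\{a',\partial h_2\}$;
* $c$ separates $\{a,\partial h_2\}$ from $\{a',\partial h_1\}$.

Set
$$B_0=T_bT_c^{-1},\qquad H_0=T_aT_{a'}T_b^{-2}.$$
These are well defined up to conjugacy. Since $(c,b)$ is also a $B_0$-pair, $B_0$ is conjugate to its inverse. By (F1), both $\tau(B_0)$ and $\tau(H_0)$ equal $\pm(\omega_1-\omega_2)\wedge[a]$, so both elements lie in $\mathrm{Ch}$.

Let $\eta\subset L$ be any curve that encloses $h_1,h_2$ and meets $b$ twice. We can choose $c$ so that $T_\eta T_bT_c=T_aT_{a'}t_{h_1}t_{h_2}$. As in [CC], this gives
$$T_\eta\, t_{h_1}^{-1}t_{h_2}^{-1}=(T_c^{-1}T_b)\,H_0. \tag{1}$$

We will recognize $B_0$-pairs in two ways. Suppose that two disjoint handles, both disjoint from a nonseparating curve $y$, are joined to $y$ by disjoint arcs.

* **(i)** If the arcs meet $y$ on the same side, then the band sums of $y$ with each of the two handle boundaries form a $B_0$-pair.
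* **(ii)** If the arcs meet $y$ on opposite sides, then $y$ and its band sum with both handle boundaries form a $B_0$-pair.

In both cases, take $R$ to be a regular neighborhood of the union of $y$, the arcs and the handles.

From now on $N=\langle\langle B_0\rangle\rangle$, and $\equiv$ denotes equality in $\mathcal M/N$.

**Lemma 2.1** ([CC, §2.3]). *We have $N\le\langle\langle H_0\rangle\rangle$ and $N\le[\mathrm{Ch},\mathcal M]\le\ker d$.*

*Proof.* The curve $b$ cuts $R$ into two pieces, each an annulus with a handle attached. The two factors of $H_0=(T_aT_b^{-1})(T_b^{-1}T_{a'})$ slide $h_1$ and $h_2$ once around these annuli, in opposite directions.

Let $y$ be a curve that misses the handles and crosses each annulus in one arc. Then $H_0(y)$ is the band sum of $y$ with $\partial h_1$ on one side and $\partial h_2$ on the other. By (ii), $[T_y,H_0]=T_yT_{H_0(y)}^{-1}$ is conjugate to $B_0$. The last inclusion is in (F3). ∎

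## 3. A relation

**Proposition 3.1.** *Let $E\subset S$ be a genus 2 subsurface with one boundary component $\epsilon$. Let $h'\subset E$ and $h\subset S\setminus E$ be handles. Let $\epsilon'$ be the band sum of $\partial h'$ and $\partial h$ along an arc that crosses $\epsilon$ once. Then $T_{\epsilon'}\,t_{h'}^{-1}\,T_\epsilon^{-1}$ is a product of three conjugates of $B_0$.*

*Proof.* By change of coordinates all such configurations are equivalent. So we may fix $E$ and $h$, and choose $h'$ and the arc at the end.

Cut $E$ along three disjoint nonseparating curves $x,y,z$ into a pair of pants $Q$, with boundary $x,y,z$, and a lantern $L'$, with boundary $x,y,z,\epsilon$. Choose an arc $\gamma$ that runs in $L'$ from $x$ to $\epsilon$, and then outside $E$ to $\partial h$. Define two disjoint curves:

* $x^-$ is the band sum of $x$ with $\partial h$ along $\gamma$;
* $x^+$ is the band sum of $x$ with $\epsilon$ along $\gamma\cap L'$.

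The pair $(x^-,x)$ bounds a genus 1 subsurface containing $h$. On the other side of $x$, the pair $(x,x^+)$ bounds a genus 1 subsurface $X\subset E$. This is the union of $Q$ and the pair of pants bounded by $y,z,x^+$. Hence we may take $H_0=T_{x^-}T_{x^+}T_x^{-2}$.

Let $L''$ be the union of $Q$ and the pair of pants bounded by $x,\partial h,x^-$. It is a lantern with boundary $x^-,y,z,\partial h$. In $L'$ and $L''$ choose lantern relations
$$T_{x^+}T_{y'}T_{z'}=T_xT_yT_zT_\epsilon,\qquad T_xT_{y''}T_{z''}=T_{x^-}T_yT_z\,t_h. \tag{2}$$
Here $y'$ and $z'$ cut off $\{y,\epsilon\}$ and $\{z,\epsilon\}$ in $L'$, while $y''$ and $z''$ cut off $\{y,\partial h\}$ and $\{z,\partial h\}$ in $L''$. Among the curves $x,x^\pm,y,z,\partial h,\epsilon$, only $x^-$ and $\epsilon$ intersect. So (2) gives
$$T_{y''}T_{z''}T_{z'}^{-1}T_{y'}^{-1}=H_0\,t_h\,T_\epsilon^{-1}. \tag{3}$$

We claim that $(y'',y')$ is a $B_0$-pair. Since $y''$ meets $x$ twice, it is the band sum of $y$ with $\partial h$ along an arc $\beta$ that crosses $Q$ from $y$ to $x$ and then follows $\gamma$. Since $y'$ meets $x^+$ twice, we may assume that it crosses $\gamma$ once.

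The pair $(y,y')$ bounds a genus 1 subsurface $Y$, the union of $Q$ and the pair of pants bounded by $x,z,y'$. The intersection $\beta\cap Y$ is a single arc from $y$ to $y'$. So $Y\setminus\beta$ contains a handle, together with an arc joining it to $y$. The resulting band sum is $y'$, because the complement of a handle in $Y$ is a pair of pants. The claim now follows from (i). In the same way, $(z'',z')$ is a $B_0$-pair.

Now choose a handle $h'\subset X$, and extend $\gamma$ inside $X$ to $\partial h'$. The extended arc crosses each of $\epsilon$ and $x$ once, and it misses $x^\pm$. Use it to define $\epsilon'$. By (1) there is a $B_0$-pair $(x,x')$ with
$$T_{\epsilon'}t_{h'}^{-1}t_h^{-1}=(T_{x'}^{-1}T_x)H_0.$$
Combining this with (3) gives
$$T_{\epsilon'}\,t_{h'}^{-1}\,T_\epsilon^{-1}=\big(T_{x'}^{-1}T_x\big)\cdot\big(T_{y''}T_{y'}^{-1}\big)\cdot T_{y'}\big(T_{z''}T_{z'}^{-1}\big)T_{y'}^{-1}. \tag{4}$$
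Each of the three factors is conjugate to $B_0$. ∎

View $S$ as a disk with $g$ small holes at the vertices of a convex polygon, with handles $h_1,\dots,h_g$ glued in, in cyclic order. Let $E_{ij}$ be a regular neighborhood of the union of $h_i$, $h_j$ and the straight segment between them. Put
$$t_i=t_{h_i},\qquad t_{ij}=t_{ji}=T_{\partial E_{ij}},\qquad \theta=t_{12}t_1^{-1}t_2^{-1}.$$
The $t_i$ commute with each other and with every $t_{jk}$. By (F3), $d(\theta)=8$. Proposition 3.1 says that for distinct $i,j,k$,
$$t_j^{-1}t_{jk}t_{ji}^{-1}\ \text{ is a product of three conjugates of }B_0. \tag{5}$$

**Corollary 3.2.** *Let $g\ge3$.*

1. *For every handle $h$, $t_h^2\equiv1$. For any three disjoint handles, $t_ht_{h'}t_{h''}\equiv1$.*
2. *The element $\theta$ is central in $\mathcal M/N$, and $H_0\equiv\theta\equiv t_{ij}t_k^{-1}$ for distinct $i,j,k$. Hence $\langle\langle H_0\rangle\rangle=N\langle\theta\rangle$.*
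3. *If $g\ge4$, then $t_1$ is a product of nine conjugates of $B_0$.*

*Proof.* 1. By (5), $t_{jk}\equiv t_jt_{ji}$. Exchanging $i$ and $k$ gives $t_j^2\equiv1$. Also
$$t_{12}\equiv t_1t_{13}\equiv t_1t_3t_{23}\equiv t_1t_3t_2t_{12},$$
so $t_1t_2t_3\equiv1$. Now change coordinates.

2. By these relations, $\theta\equiv t_{12}t_3^{-1}\equiv t_{23}t_1^{-1}$. The mapping classes supported in the subsurfaces $E_{i,i+1}$, for $1\le i<g$, include a set of Humphries generators of $\mathcal M$. Those supported in $E_{12}$ commute with $t_{12}t_3^{-1}$. Those supported in $E_{23}$ commute with $t_{23}t_1^{-1}$. The others commute with $\theta$. So $\theta$ is central modulo $N$. The remaining assertions follow from conjugation, (1) and Lemma 2.1.

3. In $\mathcal M$ we have
$$t_1=\big(t_1^{-1}t_{13}t_{12}^{-1}\big)^{-1}\big(t_1^{-1}t_{14}t_{13}^{-1}\big)^{-1}\big(t_1^{-1}t_{14}t_{12}^{-1}\big). \tag{6}$$
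Apply (5), and recall that $B_0^{-1}$ is conjugate to $B_0$. ∎

## 4. Proof of Theorem A

Let $U=\ker C=\tau(\mathrm{Ch})$. Inspection of the monomial basis of $\wedge^3H$ shows that $U$ is spanned by elements of two types:

* type I: wedge products of three basis vectors with distinct indices;
* type II: $(\omega_i-\omega_j)\wedge w$, where $w\in\{u_k,v_k\}$ and $i,j,k$ are distinct.

Up to sign, the elements of each type lie in a single $\mathrm{Sp}(H)$-orbit. The group $\tau(N)$ contains those of type II.

**Lemma 4.1.** *Let $D$ be normal in $\mathcal M$, with $N\le D\le\ker d$. Suppose that $t_1\in D$ and that $\tau(D)$ contains an element of type I. Then $\mathrm{Ch}=D\langle\theta\rangle$ and $D=\ker d$.*

*Proof.* We have $\tau(D)=U$, so $\mathrm{Ch}=D\mathcal K$. By (F1), $\mathcal K$ is generated by conjugates of $t_1$ and $t_{12}$. Modulo $D$ the former are trivial, and the latter all equal the central element $\theta$. Thus $\mathrm{Ch}=D\langle\theta\rangle$. Since $d(\phi\theta^m)=8m$ for $\phi\in D$, we get $D=\ker d$. ∎

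First take $D=[\mathrm{Ch},\mathcal M]$, which lies between $N$ and $\ker d$ by Lemma 2.1. The twists $t_i\in \mathrm{Ch}$ are conjugate in $\mathcal M$, so they are equal modulo $D$. Corollary 3.2(1) gives $t_1^2,t_1^3\in D$, and hence $t_1\in D$.

The transvection $v_1\mapsto v_1+u_1$ changes $v_1\wedge u_2\wedge u_3\in U$ by $u_1\wedge u_2\wedge u_3$. So this type I element lies in $\tau(D)$. Lemma 4.1 proves Theorem A(1), and shows that
$$\mathrm{Ch}=(\ker d)\langle\theta\rangle\qquad(g\ge3). \tag{7}$$

Now let $g\ge4$ and take $D=N$. Corollary 3.2(3) gives $t_1\in N$. The symplectic map $u_1\mapsto u_1+u_4$, $v_4\mapsto v_4-v_1$ changes $(\omega_1-\omega_2)\wedge u_3\in\tau(N)$ by $u_4\wedge v_1\wedge u_3$, which is of type I. So $N=\ker d$. By Corollary 3.2(2) and (7), $\langle\langle H_0\rangle\rangle=\mathrm{Ch}$. ∎

## 5. Proofs of Theorem C and Corollary D

### Proof of Theorem C(1)

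By Theorem A we may assume $n\ge1$. Put $D=[\mathrm{Ch}[2n],\mathcal M]$, so that $\ker d\le D\le W_n$.

By (7), $\mathcal I/\ker d$ is a central extension of $2H$ by $\langle\theta\rangle$. By (F3), $d([\phi,\psi])=2e(\phi)\cdot e(\psi)$. So in this quotient
$$[\phi,\psi]=\theta^{\,e(\phi)\cdot e(\psi)/4}. \tag{8}$$

Write the abelian group $A=\mathrm{Ch}[2n]/D$ additively. All genus 1 bounding pair maps are conjugate, so their $n$th powers have the same class $p\in A$. The classes $p$ and $\theta$ generate $A$. Applying (8) with $e(\phi)=2nu_1$ and $e(\psi)=2v_1$ gives $n\theta=0$.

Let $S'$ be the surface of genus $g-1\ge2$ obtained by replacing $h_1$ with a disk. Since $t_1\in\ker d$, sliding $h_1$ along loops defines a homomorphism $\pi_1(S')\to\mathcal I/\ker d$. It sends a simple nonseparating loop $\gamma$ to a genus 1 bounding pair map $P_\gamma$ with $e(P_\gamma)=\pm2[\gamma]$.

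For each $\delta\in\{0,1\}$ there are loops $\gamma,\gamma'$ with $|\gamma\cdot\gamma'|=\delta$ such that $\gamma$, $\gamma'$ and $\gamma\gamma'$ are all simple and nonseparating. By (8),
$$P_{\gamma\gamma'}^n=P_\gamma^nP_{\gamma'}^n\,\theta^{\pm\delta\binom n2},\qquad\text{so}\qquad p=2p\pm\delta\tbinom n2\theta\ \text{ in }A.$$
Hence $p=0$ and $\binom n2\theta=0$.

So $A$ is generated by $\theta$, whose order divides $\gcd\big(n,\binom n2\big)=n/\gcd(2,n)$. This number is the order of $d(\theta)=8$ in $\mathbb Z/4n$. Therefore $d:A\to\mathbb Z/4n$ is injective, and $D=W_n$. ∎

The proof also gives
$$[\mathcal I:W_n]=n^{2g+1}/\gcd(2,n)\qquad(n\ge1). \tag{9}$$

### Three lemmas

**Lemma 5.1.** *Let $D$ be normal in $\mathcal M$, with $\ker d\le D\le\mathcal I$ and $e(D)=2nH$. Then $W_n\le D$.*

*Proof.* By (7), $\mathrm{Ch}[2n]=D\langle\theta\rangle$. Since $\theta$ is central modulo $D$, we get $W_n=[\mathrm{Ch}[2n],\mathcal M]\le D$. ∎

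**Lemma 5.2.** *If $b,c$ are homologous nonseparating curves of homological genus $n$, then $T_bT_c^{-1}\in W_n$.*

*Proof.* We may assume that $b\subset h_1$ and $[b]=u_1$, where $u_i,v_i$ is a basis of $H_1(h_i)$. By (F2) there is $f\in\mathcal I$ with $f(b)=c$. Then $T_bT_c^{-1}=[T_b,f]$, and
$$e([T_b,f])=T_b\,e(f)-e(f)=\pm(u_1\cdot e(f))u_1.$$
So $u_1\cdot e(f)=\pm2n$.

For each basis vector $w\ne v_1$ there is a bounding pair map that fixes $b$ and has $e=\pm2w$. For $w=u_1$, use $b$ and a band sum of $b$ with $\partial h_2$. For the other $w$, slide $h_1$ along $w$. Multiplying $f$ on the right by powers of these maps, we arrange that $e(f)=\pm2nv_1$. Then $[T_b,f]\in[\mathcal M,\mathrm{Ch}[2n]]=W_n$. ∎

**Lemma 5.3.** *If $(b,c)$ is an ample pair of nonseparating curves, then $B_0\in\langle\langle T_bT_c^{-1}\rangle\rangle$.*

*Proof.* By symmetry, assume that the arc crosses $b$. Let $E$ be a regular neighborhood of the two handles and the arc, disjoint from $c$. Let $s$ be a half twist supported in $E$ that exchanges the handles. Then $s(c)=c$.

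A regular neighborhood of $b\cup E$, with the handles removed, is a lantern in which $b$ meets $\partial E$ twice. In this lantern $s(b)$ meets $b$ twice, and it has the two handles on the opposite sides. So $(b,s(b))$ is a $B_0$-pair. Finally,
$$T_bT_{s(b)}^{-1}=[T_bT_c^{-1},s].\qquad∎$$

### Proof of Theorem C(2) and C(3)

Let $g\ge4$, and let $(b,c)$ be as in part 2. By Lemma 5.3 and Theorem A, the group $D=\langle\langle T_bT_c^{-1}\rangle\rangle$ contains $\ker d$. Also $e(D)=2nH$. Lemmas 5.1 and 5.2 give $D=W_n$.

To realize every $n$, start with a genus 1 bounding pair $(b,c)$. It is ample, and we take $E$ disjoint from $c$ as in the proof of Lemma 5.3. The complement of $E$ has genus at least 2 and contains $c$. So it supports a genus 1 bounding pair map $P$ with $e(P)\cdot[c]=2$. The curves $P^m(c)$ miss $E$, so the pairs $(b,P^m(c))$ are ample. Their homological genera $|1\pm m|$, for $m\in\mathbb Z$, take all values $n\ge0$.

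In part 3, the group $D=\langle\langle f\rangle\rangle$ contains $[T_c,f]=T_cT_{f(c)}^{-1}$, and hence contains $\ker d$. By Lemma 5.1, $W_n\le D\le \mathrm{Ch}[2n]$. So $D$ is the full preimage of its image under the invariant homomorphism $d:\mathrm{Ch}[2n]\to\mathbb Z/4n\mathbb Z$. That image is generated by $d(f)$. ∎

### Proof of Corollary D

The preimage in question is $N\Pi$. By Theorem A and Lemma 5.1 it contains $W_{g-1}$. Conversely, $\Pi\le W_{g-1}$ by Lemma 5.2 and the formula $d(T_{\partial S})=4g(g-1)$. The index is given by (9). ∎

## 6. Genus three

Let $g=3$, and put
$$G=\mathcal M/N\Pi=\mathrm{Mod}(\Sigma)/\langle\langle B_0\rangle\rangle.$$
Let $\bar{\mathcal I}$ and $\bar{\mathcal K}$ be the images of $\mathcal I$ and $\mathcal K$ in $G$. The relations of Corollary 3.2(1) hold in $G$ for all handles in $\Sigma$.

In $\Sigma$ the curves $a,a'$ defining $H_0$ are isotopic, so $H_0$ becomes the square of a bounding pair map. Also $t_{12}=t_3$ in $\mathrm{Mod}(\Sigma)$, so $H_0=\theta=1$ in $G$ by Corollary 3.2(2). All bounding pair maps of $\Sigma$ are conjugate, so
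$$P^2=1\text{ in }G\text{ for every bounding pair map }P. \tag{10}$$

We will show that $\bar{\mathcal I}$ is abelian. As in Johnson's approach to the abelianization [J5] (see also [BMP]), we want the image of $t_h$ to depend only on the homology of $h$. We begin with a lemma about free groups.

**Lemma 6.1.** *Let $F=F_1*F_2$, where $F_i$ is free on $x_i,y_i$. Put $z_i=[x_i,y_i]$ and $\zeta=z_1z_2$. Let $\bar F$ be a quotient of $F$ such that*

* *every automorphism of $F$ preserving the conjugacy class of $\zeta$ descends to $\bar F$;*
* *in $\bar F$, the element $z_1$ centralizes $\bar F_2$, and $z_2$ centralizes $\bar F_1$.*

*Then $[\bar F,\bar F]$ centralizes $\zeta$.*

*Proof.* Define automorphisms of $F$ by
$$\psi_x:\quad x_1\mapsto x_1,\quad y_1\mapsto z_2^{-1}y_1,\quad v\mapsto x_1vx_1^{-1}\ \ (v\in F_2),$$
$$\psi_y:\quad x_1\mapsto z_2x_1,\quad y_1\mapsto y_1,\quad v\mapsto y_1vy_1^{-1}\ \ (v\in F_2).$$
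Direct calculation gives
$$\psi_x(\zeta)=(x_1z_2x_1^{-1})^{-1}\zeta\,(x_1z_2x_1^{-1}),\qquad \psi_y(\zeta)=z_2z_1.$$
So both descend to automorphisms of $\bar F$, as does the automorphism exchanging the indices 1 and 2. We now work in $\bar F$.

Since $z_2$ centralizes $\bar F_1$, both $\psi_x$ and $\psi_y$ fix $z_1$ and send each $w\in\bar F_1$ into $w\langle z_2\rangle$. Therefore
$$\psi_x(w\bar F_2w^{-1})=(wx_1)\bar F_2(wx_1)^{-1},\qquad \psi_y(w\bar F_2w^{-1})=(wy_1)\bar F_2(wy_1)^{-1}.$$
So $\langle\psi_x,\psi_y\rangle$ acts transitively on the subgroups $w\bar F_2w^{-1}$ with $w\in\bar F_1$, and $z_1$ centralizes all of them. These subgroups generate the normal closure $A_2$ of $\bar F_2$. By symmetry, $z_2$ centralizes the normal closure $A_1$ of $\bar F_1$. Hence $\zeta$ centralizes the normal subgroup $A_1\cap A_2$.

Let $Z$ be the centralizer of the conjugacy class of $\zeta$. It is normal and $\psi_x$-invariant, and it contains $A_1\cap A_2\supseteq[\bar F_1,\bar F_2]$. For $v\in\bar F_2$ it therefore contains
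$$\psi_x([y_1,v])=[z_2^{-1}y_1,\ x_1vx_1^{-1}].$$
Since $\bar F_1$ and $\bar F_2$ commute modulo $Z$, this element equals $[z_2^{-1},v]$ modulo $Z$. So $z_2$ is central in $\bar F/Z$, and by symmetry so is $z_1$.

It follows that $[\bar F,\bar F]\le\langle z_1,z_2\rangle Z$. This group centralizes $\zeta$, because $z_1$ and $z_2$ commute. ∎

**Lemma 6.2.** *Let $h,h'\subset\Sigma$ be handles with $H_1(h)=H_1(h')$ in $H$. Then $t_h=t_{h'}$ in $G$.*

*Proof.* **Step 1. Suppose that $h$ and $h'$ contain a common nonseparating curve $a$.**

Cut $\Sigma$ along $a$ and collapse the two boundary circles to marked points $p,q$. This gives a closed surface $\Sigma'$ of genus 2. The stabilizer of the oriented curve $a$, modulo $\langle T_a\rangle$, is the pure mapping class group $\mathrm{PMod}(\Sigma',p,q)$.

Let $\Gamma$ be the image of this stabilizer in $G$, modulo the central subgroup $\langle T_a\rangle$. It suffices to prove that $t_h=t_{h'}$ in $\Gamma$, because $G$ acts on $H$ and no nonzero power of $T_a$ acts trivially.

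Let $F=\pi_1(\Sigma'\setminus\{q\},p)$ be the subgroup of $\mathrm{PMod}(\Sigma',p,q)$ that pushes $p$, and let $\bar F$ be its image in $\Gamma$. The handles $h,h'$ become disk neighborhoods of simple arcs $\alpha,\alpha'$ from $p$ to $q$. There is $f\in F$ with $f(\alpha)=\alpha'$: slide $p$ along $\alpha$ until it is near $q$, rotate it about $q$, and slide it out along $\alpha'$.

This push changes the class of a curve dual to $a$ by an element of $[a]^\perp$. The image of that element in
$$[a]^\perp/\mathbb Z[a]=H_1(\Sigma')=F/[F,F]$$
is $\pm[f]$. Since $H_1(h)=H_1(h')$, the element lies in $H_1(h)\cap[a]^\perp=\mathbb Z[a]$. Thus $f\in[F,F]$.

Choose disjoint handles $k_1,k_2$ in the complement of $h$. Join them to $p$ by arcs that meet each other and $\alpha$ only at $p$. This gives a splitting $F=F_1*F_2$ in which $z_i=[x_i,y_i]$ is the loop around $\partial k_i$. With suitable numbering, $\zeta=z_1z_2$ runs along $\alpha$, around $q$, and back. As mapping classes,
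$$\zeta=t_h^{\pm1},\qquad z_i=(T_{b_i}t_{k_i}^{-1})^{\pm1},$$
where $b_i$ is the band sum of $a$ with $\partial k_i$.

By (i), $(b_1,b_2)$ is the image of a $B_0$-pair, so $T_{b_1}=T_{b_2}$ in $\Gamma$. The loops in $F_2$ miss both $b_2$ and $k_1$, so $F_2$ commutes with $T_{b_2}$ and with $t_{k_1}$. Hence $z_1$ centralizes $\bar F_2$. Likewise $z_2$ centralizes $\bar F_1$.

By the Dehn–Nielsen–Baer theorem, every automorphism of $F$ preserving the conjugacy class of $\zeta$ is induced by conjugation in $\mathrm{PMod}(\Sigma',p,q)$. It therefore descends to $\bar F$. Lemma 6.1 now gives $t_{h'}=ft_hf^{-1}=t_h$ in $\Gamma$.

**Step 2. The general case.**

Put $V=H_1(h)$. Choose curves in $h$ and $h'$ representing the same primitive class, and join them by a path as in (F5). By Step 1 it suffices to treat one edge. That is, given a bounding pair $(a,b)$ with $[a]\in V$, we must find a handle containing $a$ and a handle containing $b$, both with homology $V$, whose boundary twists agree in $G$.

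The pair cuts $\Sigma$ into two-holed tori $R_1,R_2$. Take a curve $y$ crossing each of $a,b$ once. Pushing a boundary component of $R_i$ around loops in $R_i$ changes $[y]$ by an arbitrary element of $H_1(R_i)$, modulo $[a]$. Since $H_1(R_1)+H_1(R_2)=[a]^\perp$, we can arrange that $[a]$ and $[y]$ span $V$.

Choose handles $k_i\subset R_i\setminus y$. Regular neighborhoods of $a\cup y$ and of $b\cup y$ are handles with homology $V$, and both are disjoint from $k_1\cup k_2$. By Corollary 3.2(1), both boundary twists equal $(t_{k_1}t_{k_2})^{-1}$ in $G$. ∎

**Proposition 6.3.** *The group $\bar{\mathcal I}$ is an elementary abelian 2-group.*

*Proof.* Every essential separating curve in $\Sigma$ bounds a handle, so the $t_h$ generate $\bar{\mathcal K}$. By Lemma 6.2 and Corollary 3.2(1), $\bar{\mathcal K}$ is central in $\bar{\mathcal I}$ and has exponent at most 2. So the commutator defines an alternating, biadditive, $\mathcal M$-equivariant map
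$$\mu:\wedge^3H\times\wedge^3H\to\bar{\mathcal K},\qquad \mu(\tau\phi,\tau\psi)=[\phi,\psi].$$
It factors through $\Lambda=\wedge^3H/(2\wedge^3H+\tau(N))$ in each variable.

For $w\in\{u_i,v_i\}$, the class of $\omega_j\wedge w$ in $\Lambda$ does not depend on $j\ne i$. Denote it by $\hat w$. The six classes $\hat w$ and the eight monomials of type I span $\Lambda$.

Let $w\ne w'$ be basis vectors, and choose an index $j$ different from their indices. There are genus 1 bounding pair maps $P,P',P''$ with Johnson images
$$\omega_j\wedge w,\qquad \omega_j\wedge w',\qquad \omega_j\wedge(w+w').$$
Then $PP'\in P''\mathcal K$. By (10) and the properties of $\bar{\mathcal K}$, the elements $P$, $P'$ and $PP'$ all have trivial square in $G$. So $P$ and $P'$ commute in $G$. Thus
$$\mu(\hat w,\hat w')=1\quad\text{for all basis vectors }w,w'. \tag{11}$$

Let $\Lambda_0\le\Lambda$ be the image of $\omega_2\wedge\langle u_1,v_1,u_3,v_3\rangle$. The symplectic map $u_3\mapsto u_3+u_1$, $v_1\mapsto v_1-v_3$ maps $\Lambda_0$ onto itself. It sends $\hat u_2=\omega_3\wedge u_2$ to $\hat u_2+u_1\wedge v_3\wedge u_2$. By (11) and equivariance,
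$$\mu(\Lambda_0,\ u_1\wedge u_2\wedge v_3)=1.$$

The three symplectic maps $(u_i,v_i)\mapsto(v_i,-u_i)$ preserve $\Lambda_0$. The group they generate permutes the eight type I monomials in $\Lambda$ transitively. Together with (11), this gives $\mu(\Lambda_0,\Lambda)=1$.

So a bounding pair map with Johnson image $\omega_2\wedge u_1$ is central in $\bar{\mathcal I}$. Its conjugates in $G$ are then central in $\bar{\mathcal I}$ as well. They generate $\bar{\mathcal I}$ by (F1), and they have trivial square by (10). ∎

### Proof of Theorem B

**Part 1.** By Proposition 6.3 and (F4), the normal closure of $B_0$ in $\mathrm{Mod}(\Sigma)$ contains $\ker\sigma$.

Conversely, write $B_0=(T_aT_b^{-1})^{-1}(T_aT_c^{-1})$, and take an adapted basis with $[a]=u_3$. For $q$ of Arf invariant zero,
$$\sigma(B_0)(q)=\big(q(u_1)q(v_1)+q(u_2)q(v_2)\big)\big(q(u_3)+1\big)=q(u_3)q(v_3)\big(q(u_3)+1\big)=0.$$
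So the normal closure is exactly $\ker\sigma$.

The square of a bounding pair map lies in $\ker\sigma$, and it is the image of a conjugate of $H_0$. By Lemma 2.1 its normal closure contains the image of $B_0$, so that normal closure is also $\ker\sigma$.

**Part 2.** Part 1 says that $\mathcal C=N\Pi$. Since $N\le \mathrm{Ch}$, it follows that
$$\mathcal C\cap \mathrm{Ch}=N(\Pi\cap \mathrm{Ch}).$$

The group $\Pi\cap \mathrm{Ch}$ is the preimage in $\Pi$ of the commutator subgroup of $\pi_1(\Sigma)$. The group $\pi_1(\Sigma)$ is generated by six simple loops that pairwise cross exactly once, as one sees from a 12-gon with opposite sides identified. The commutator of two such loops is conjugate to the boundary of a handle. Hence $\Pi\cap \mathrm{Ch}$ is normally generated in $\mathcal M$ by $T_{\partial S}$ and by the push of $\partial S$ around $h_1$, which is $(t_{23}t_1^{-1})^{\pm1}$ up to a power of $T_{\partial S}$.

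By Corollary 3.2(2), $t_{23}t_1^{-1}\equiv\theta$. The lantern relation expresses $T_{\partial S}\,t_1t_2t_3$ as a product of $t_{12},t_{13},t_{23}$ in some order, so $T_{\partial S}\equiv\theta^3$. Therefore
$$\mathcal C\cap \mathrm{Ch}=N\langle\theta\rangle=\langle\langle H_0\rangle\rangle.$$
Since $d(N)=0$ and $d(\theta)=8$, it follows that $\mathcal C\cap\ker d=N$.

Finally, by (7),
$$\ker d/N\cong \mathrm{Ch}/(\mathcal C\cap \mathrm{Ch})\cong(\mathrm{Ch}\cdot\mathcal C)/\mathcal C.$$
This is a subgroup of $\mathcal I/\mathcal C\cong(\mathbb Z/2)^{35}$ of index
$$[e(\mathcal I):e(\Pi)]=[2H:4H]=2^6.$$
It is therefore isomorphic to $(\mathbb Z/2)^{29}$. ∎

## References

[BMP] T. Brendle, D. Margalit, A. Putman, *The kernel of the Birman–Craggs–Johnson homomorphism*, arXiv:2608.26001.

[CC] L. Chen, W. Chen, *The normal closure of a homological genus 0 bounding pair map*, arXiv:2511.14616.

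[CCL] L. Chen, W. Chen, J. Lanier, *The normal closure of a bounding pair map in its mapping class group*, preprint. The result is quoted in the form stated in [CC, Theorem 1.1].

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[J1] D. Johnson, *Homeomorphisms of a surface which act trivially on homology*, Proc. Amer. Math. Soc. 75 (1979).

[J2] D. Johnson, *An abelian quotient of the mapping class group $\mathcal I_g$*, Math. Ann. 249 (1980).

[J3] D. Johnson, *Quadratic forms and the Birman–Craggs homomorphisms*, Trans. Amer. Math. Soc. 261 (1980).

[J4] D. Johnson, *Conjugacy relations in subgroups of the mapping class group and a group-theoretic description of the Rochlin invariant*, Math. Ann. 249 (1980).

[J5] D. Johnson, *The structure of the Torelli group II* and *III*, Topology 24 (1985).

[K] R. Kosuge, *The rational abelianization of the Chillingworth subgroup of the mapping class group of a surface*, Algebr. Geom. Topol. 26 (2026), 1465–1505.

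[LM] J. Lanier, D. Margalit, *Normal generators for mapping class groups are abundant*, Comment. Math. Helv. 97 (2022).

[M] S. Morita, *On the structure of the Torelli group and the Casson invariant*, Topology 30 (1991).

[P] A. Putman, *A note on the connectivity of certain complexes associated to surfaces*, Enseign. Math. 54 (2008).

[Y] Q. Yang, *Integral abelianizations of higher spin Torelli subgroups*, arXiv:2611.28737.
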